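\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cC}{\mathcal C}
\begin{document}
\title[Complete monotonicity of the Askey--Szeg\H{o} boundary]
{Complete monotonicity of the Askey--Szeg\H{o} boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For $\alpha>-1$, let $j_{\alpha,2}$ be the second positive zero of the
Bessel function $J_\alpha$, and let $\beta(\alpha)<\alpha+1$ be the root of
$$
\int_0^{j_{\alpha,2}}u^{-\beta(\alpha)}J_\alpha(u)\,du=0.
$$
We show that $\beta$ continues analytically to $(-2,\infty)$ and that
$(-1)^n\beta^{(n)}>0$ there for every $n\geq1$. The interval is maximal,
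because $-2$ is a branch point. The case $n=2$, $-1<\alpha\leq1/2$, is the
theorem by which Castillo and Yakubovich settled Askey's convexity
conjecture. The proof continues $\beta$ to complex orders and compares it,
along one contour, with an explicit complete Bernstein function.
\end{abstract}
\maketitle

\section{Introduction}

The Askey--Szeg\H{o} problem asks when $\int_0^xu^{-b}J_\alpha(u)\,du$ is
nonnegative for all $x>0$. For $-1<\alpha\leq1/2$ the answer, due to Askey
and Steinig \cite{AS} and Makai \cite{Makai}, is
$\beta(\alpha)\leq b<\alpha+1$, where
\begin{equation}\label{eq:def}
\int_0^{j_{\alpha,2}}u^{-\beta(\alpha)}J_\alpha(u)\,du=0
\end{equation}
and $j_{\alpha,2}$ is the second positive zero of $J_\alpha$. The equation
makes sense for all $\alpha>-1$, and always gives the threshold for
nonnegativity on $[0,j_{\alpha,2}]$. In 1993 Askey \cite{Askey} conjectured
that $\beta$, with $\beta(-1)=0$, is convex on $[-1,1/2]$.

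Linear bounds for $\beta$ on that interval were found by Cho, Chung, and
Yun \cite{CCY}. Castillo and Yakubovich \cite{CY} then proved the
conjecture, in the form
$$
\beta''(\alpha)>0,\quad -1<\alpha\leq\frac12.
$$
Their argument rests on an expansion whose positivity is established for
these orders, and we know of no result on the curvature for larger orders
or on any higher derivative. We determine the sign of every derivative on
the whole interval of analyticity.

\begin{theorem}\label{thm:main}
For each $\alpha>-1$, equation \eqref{eq:def} has exactly one solution
$\beta(\alpha)<\alpha+1$. The function $\beta$ extends real analytically to
$(-2,\infty)$, and
$$
(-1)^n\beta^{(n)}(\alpha)>0,\quad n\geq1,\quad \alpha>-2.
$$
Moreover, $\beta(\alpha)=1-\sqrt{2\alpha+4}+O(\alpha+2)$ as
$\alpha\downarrow-2$, so the interval cannot be enlarged.
\end{theorem}

Thus $-\beta'$ is completely monotone, and $w\mapsto1-\beta(w-2)$ is a
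Bernstein function in the sense of \cite{SSV}. In particular, $\beta$ is
strictly convex on $(-2,\infty)$, and $\beta''$ is decreasing and
logarithmically convex.

The idea is to avoid differentiating \eqref{eq:def}. Put $w=\alpha+2$.
We continue $1-\beta$ to a domain that contains the right $w$-half-plane
and opens into the left one. On its boundary, $1-\beta$ stays close to an
explicit function $g$ whose derivatives alternate in sign. Cauchy's formula
then bounds each derivative of the difference by the same derivative of
$g$, so a single estimate serves for all $n$. Continuation in the parameter
was used by Castillo \cite{Castillo} to obtain Bernstein properties of
ultraspherical zeros; there the functions preserve the upper half-plane,
a property we do not have here.

Section~\ref{sec:eq} writes the defining equation for complex order.
Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from one boundary
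estimate, Proposition~\ref{prop:boundary}. Section~\ref{sec:seg} proves the
estimate near $w=0$ by a Neumann series, and Section~\ref{sec:arc} proves
it elsewhere by the Liouville--Green method \cite{Olver}. The polynomial
inequalities needed in Section~\ref{sec:seg} are checked in
Section~\ref{sec:alg} in the Bernstein basis, as was done for other
polynomials in \cite{CY}. The numerical work consists of these expansions
and of finitely many values of elementary functions. It was done by hand,
and the data needed to repeat it are displayed. No result of \cite{CY} is
used.

Two questions are not settled here: whether $1-\beta(w-2)$ is a
\emph{complete} Bernstein function, and Gasper's problem \cite{Gasper} on
the finite Jacobi sums associated with the same curve.

\section{The defining equation for complex order}\label{sec:eq}

Throughout, $w=\alpha+2$ and $\mathbb D=\mathbb C\setminus(-\infty,0]$.
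The symbol $O^*(c)$ stands for a quantity of modulus at most $c$.

\begin{lemma}[Existence and regularity]\label{lem:exist}
For $\alpha>-1$, equation \eqref{eq:def} has a unique solution
$\beta(\alpha)<\alpha+1$, and it is real analytic in $\alpha$.
\end{lemma}

\begin{proof}
On $(0,j_{\alpha,2})$ the signs of $J_\alpha(u)$ and $\log(j_{\alpha,1}/u)$
agree. Hence $\int_0^{j_{\alpha,2}}(j_{\alpha,1}/u)^bJ_\alpha(u)\,du$ has a
positive derivative in $b$. It runs from $-\infty$ to $+\infty$ as $b$ runs
from $-\infty$ to $\alpha+1$. The implicit-function theorem gives
analyticity.
\end{proof}

\begin{lemma}[The second zero]\label{lem:zero}
The function $x(w)=j_{w-2,2}$, $w>1$, extends holomorphically and without
zeros to $\mathbb D$. Put $X=x^2/4$. Then $X=\sqrt{2w}+O(w)$ as $w\to0$, and
\begin{equation}\label{eq:airy}
x-\alpha\sim|a_2|(\alpha/2)^{1/3},\quad w\to\infty,
\end{equation}
uniformly in closed subsectors of $\mathbb D$. Here $a_2=-4.0879\ldots$ is
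the second zero of the Airy function.
\end{lemma}

\begin{proof}
Consider the zeros in $z$ of
$$
\sum_{k\geq0}\frac{\Gamma(w+1)(-z)^k}{k!\,\Gamma(k+w-1)}
=w(w-1)-wz+\frac{z^2}2-\cdots.
$$
The nonzero ones are simple, by Bessel's equation. For $w\in\mathbb D$ the
origin is a zero only when $w=1$, and it is then simple. Hankel's expansion
\cite[Section~10.17]{DLMF}, which is uniform for bounded orders, provides
arbitrarily large circles free of zeros for all $w$ near a given point.
So no zero escapes to infinity, and by the monodromy theorem the zeros are
distinct holomorphic functions on $\mathbb D$. They are real for $w>1$, and
therefore remain real and ordered for $w>0$. The first passes through the
origin at $w=1$. The second, $X$, never vanishes, and is the least positive
zero for $0<w<1$. At $w=0$ the double zero at the origin splits into
$\pm\sqrt{2w}+O(w)$, and $X$ is the branch with the plus sign.

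We next use a standard property of the recurrence
$2(\alpha+n)J_{\alpha+n}=x(J_{\alpha+n-1}+J_{\alpha+n+1})$. Multiply by
$\overline{J_{\alpha+n}}$ and sum over $n\geq1$. Since $J_\alpha(x)=0$, this
gives $\im\alpha=T\im x$ with $-1<T<1$. Thus $\im x$ has constant sign in
the upper half-plane. The sign is positive because $x$ increases for large
real $w$. Hence $x-\alpha$ preserves both half-planes and is positive on
$(0,\infty)$, so it maps $\mathbb D$ into itself. Its dilates, normalized at
$w=1$, form a normal family. For real $w$, \eqref{eq:airy} is classical
\cite[Section~10.21(vii)]{DLMF}, and Vitali's theorem extends it to sectors.
\end{proof}

With $x=x(w)$ and an independent variable $m$, put
$$
M(m)=-\frac1{xJ_\alpha'(x)}\int_0^1u^{m-1}J_\alpha(xu)\,du,
\quad F(w,m)=(m+\alpha)(m+w)M(m).
$$
Termwise integration continues $F$ holomorphically to all
$(w,m)\in\mathbb D\times\mathbb C$ with $m+w+2\notin\{0,-2,-4,\ldots\}$.
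For $\alpha>0$, the only positive zero of $F(w,\cdot)$ is
$m=1-\beta(\alpha)$, if there is one.

\begin{proposition}\label{prop:series}
As meromorphic functions of $m$,
\begin{align}
M(m)&=\sum_{n\geq0}\frac{(-x^2)^n}{\prod_{j=0}^n\{(m+2j)^2-\alpha^2\}},
\label{eq:lommel}\\
F(w,m)&=\frac2{xJ_{w-1}(x)}\sum_{k\geq0}(w+2k)J_{w+2k}(x)
\prod_{j<k}\frac{w+2j-m}{w+2j+2+m}.\label{eq:neumann}
\end{align}
\end{proposition}

\begin{proof}
Bessel's equation gives $(m^2-\alpha^2)M(m)+x^2M(m+2)=1$, and iteration
gives \eqref{eq:lommel}. By \cite[(10.22.10)]{DLMF},
$$
x\int_0^1u^{m-1}J_\alpha(xu)\,du=\frac2{m+\alpha}
\sum_{k\geq0}(\alpha+2k+1)c_kJ_{\alpha+2k+1}(x),
$$
where $c_k=\prod_{j<k}(w+2j-m)/(w+2j+m)$. Apply the three-term recurrence
to each term. Then use $J_\alpha(x)=0$, $J_\alpha'(x)=-J_{w-1}(x)$, and
$c_k+c_{k+1}=2(w+2k)c_k/(w+2k+m)$.
\end{proof}

\section{The comparison argument}\label{sec:main}

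This section reduces the theorem to Proposition~\ref{prop:boundary}.
Lemma~\ref{lem:cont} carries that estimate from the contour into the
domain, and Lemma~\ref{lem:dens} shows that the permitted error is small
enough.

\subsection{The comparison function and the contour}

Put
\begin{gather*}
\xi_0=\frac{7\pi}4,\quad b=2(3\xi_0)^{-2/3}=0.30866\ldots,\\
L_0=\frac12\log\frac{3\pi\xi_0}2=1.6272\ldots,\quad
\gamma=bL_0=0.50228\ldots,
\end{gather*}
and define
$$
g(w)=\gamma w^{2/3}+k(w),\quad k(w)=\frac{5\sqrt w}{4+6\sqrt w}.
$$
On the upper edge of the cut, at $w=-\rho$, the imaginary part of $g$ is
$$
h(\rho)=\frac{\sqrt3}2\gamma\rho^{2/3}+\frac{5\sqrt\rho}{4+9\rho}.
$$
Cauchy's formula on $\mathbb D$ therefore gives
\begin{equation}\label{eq:gder}
(-1)^{n-1}g^{(n)}(w)=\frac{n!}\pi\int_0^\infty
\frac{h(\rho)\,d\rho}{(w+\rho)^{n+1}},\quad n\geq1,\quad w>0.
\end{equation}

The contour $\cC=\cC_1\cup\cC_2$ consists of a segment and an unbounded
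arc, which meet at $w=-1+i$:
\begin{align*}
\cC_1&:\quad w=(-1+i)\tau^2,\quad 0<\tau\leq1,\\
\cC_2&:\quad Z:=b\alpha^{2/3}=-z_0+i\zeta,\quad \zeta\geq\zeta_0.
\end{align*}
Here $-z_0+i\zeta_0=b(-3+i)^{2/3}$, so $z_0=0.20229\ldots$ and
$\zeta_0=0.63348\ldots$. On $\cC_2$ put $\chi=\arctan(z_0/\zeta)$. Then
$\arg\alpha=3\pi/4+3\chi/2$, and the tangent has direction $3\pi/4+\chi/2$.
Consequently $\rho=-\re w$ and $\im w$ increase along $\cC$, and
\begin{equation}\label{eq:slope}
135^\circ\leq\arg w\leq144^\circ,\quad
135^\circ\leq\arg dw\leq144^\circ,\quad |dw|\leq\sqrt2\,d\rho.
\end{equation}
Also $d\rho/d\zeta=\frac32b^{-3/2}\{(|Z|+z_0)/2\}^{1/2}$. Using
$|Z|\geq\zeta$ and integrating,
\begin{equation}\label{eq:rho}
\rho+2.151\geq4.1233(\zeta+z_0)^{3/2}\quad\text{on }\cC_2.
\end{equation}
Let $\Omega\supset(0,\infty)$ be the domain bounded by $\cC$ and its
conjugate. Define
$$
\delta=0.64\tau\ \text{ on }\cC_1,\quad
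\delta=\max\{0.64,\,0.78\zeta\}\ \text{ on }\cC_2,
$$
and set
$$
f(w,m)=\frac{F(w,m)}{m-g(w)},\quad
\mathbb T=\{(w,m):w\in\cC,\ |m-g(w)|=\delta\}.
$$

\begin{proposition}[Boundary estimate]\label{prop:boundary}
On $\cC$ one has $\delta\leq\frac45|g|$. On $\mathbb T$ the function $f$ is
bounded and has a continuous logarithm. For $w$ near $0$ or $\infty$, the
values of this logarithm lie in a compact subset of the strip
$|\im z|<\pi$.
\end{proposition}

\subsection{Continuation of the root}

\begin{lemma}\label{lem:cont}
There is a holomorphic function $m(w)$ on $\Omega$, continuous up to the
boundary, such that
$$
F(w,m(w))=0,\quad |m-g|\leq\tfrac45|g|\ \text{ in }\Omega,
\quad |m-g|\leq\delta\ \text{ on }\cC.
$$
It is real for $w>0$, and $m(w)=1-\beta(w-2)$ for $w>1$.
\end{lemma}

\begin{proof}
Extend $\delta$ to the lower boundary by symmetry. The function
$\log(\delta/|g|)$ is bounded, and continuous away from $0$ and $\infty$.
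Solving the Dirichlet problem gives a holomorphic $\Delta$ on $\Omega$ with
$c|g|\leq|\Delta|\leq\frac45|g|$, where $c>0$, and $|\Delta|\to\delta$ at
the boundary.

The discs $|m-g|\leq|\Delta|$ contain no pole of $F$. Indeed, for
$\im w\geq0$ we have $0\leq\arg g\leq96^\circ$ and
$|g|\leq5/6+\gamma|w|^{2/3}$, so that
$$
\re\{e^{-i\pi/3}(m+w+2)\}\geq1+|w|\cos84^\circ-0.3|g|>0.
$$
Fix $|\omega|=1$ and put $f_\omega(w)=f(w,g(w)+\omega\Delta(w))$.

\emph{The function $f_\omega$ is bounded.}
Its boundary values are bounded, by Proposition~\ref{prop:boundary}. Near
$w=0$, \eqref{eq:lommel} gives $F=O(|w|^{1/2})$, so $f_\omega$ is bounded
there. For large $w\in\Omega$, choose a circle $|m|=R\asymp|w|^{2/3}$ that
surrounds the disc and stays a fixed distance from the points $\alpha-2j$.
On it,
$$
|m+\alpha+2j|\geq c|w|,\quad \prod_{j=0}^n|m-\alpha+2j|\geq c^{n+1}n!,
\quad x=O(w).
$$
By \eqref{eq:lommel} and the maximum principle, $f_\omega=O(e^{C|w|})$. For
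large real $w$ we have $\re m\geq g/5$, $|J_\alpha|\leq1$, and
$|J_\alpha'(x)|\asymp\alpha^{-2/3}$ \cite[Section~10.21(vii)]{DLMF}. So
$f_\omega$ grows at most polynomially on the real axis. Each half of
$\Omega$ lies in a sector of opening less than $\pi$. The
Phragm\'en--Lindel\"of principle gives polynomial growth in each half, and
then boundedness in $\Omega$.

\emph{The function $f_\omega$ has no zeros.}
Near $0$ and $\infty$ its boundary values lie in a set
$S=\{z:c\leq|z|\leq C,\ |\arg z|\leq\pi-c\}$. Apply the maximum principle
to polynomials in $f_\omega$. Since $S$ is polynomially convex, the cluster
values of $f_\omega$ at $0$ and $\infty$ lie in $S$. Now take a Jordan
curve in $\Omega$ that follows the boundary closely and crosses the real
axis near $0$ and near $\infty$. On the two crossings $f_\omega$ has a
principal logarithm. On the other parts it has the logarithm supplied by
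Proposition~\ref{prop:boundary} and its conjugate. These agree where they
meet, so the winding number is zero.

Thus $F(w,\cdot)$ never vanishes on the circle $|m-g|=|\Delta|$, and the
number of zeros inside is constant. On $\cC$ that number is one, because
$f$ has a logarithm on the circle. The unique zero $m(w)$ is holomorphic,
continuous up to the boundary, and real for $w>0$ by symmetry. For $w>2$ it
is positive, so it equals $1-\beta(w-2)$. Lemma~\ref{lem:exist} extends the
equality to $w>1$.
\end{proof}

\subsection{Comparing the two densities}

\begin{lemma}\label{lem:dens}
Regard $\delta$ as a function of $\rho$. Then
$H(R)=\int_0^R(h-\sqrt2\,\delta)\,d\rho>0$ for all $R>0$.
\end{lemma}

\begin{proof}
For $\rho\leq1$ we have $\sqrt2\,\delta<0.9051\sqrt\rho$. The quotient
$$
\frac{h(\rho)}{\sqrt\rho}=0.43499\ldots\rho^{1/6}+\frac5{4+9\rho}
$$
exceeds $0.909$ on $(0,1/6]$ and on $[1/6,1/2]$, as one sees by bounding
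each term at an endpoint. It decreases on $[1/2,1]$. So the integrand
changes sign at most once on $(0,1]$, and
$$
H(1)=\frac{3\sqrt3}{10}\gamma
+\frac{10}9\Bigl(1-\frac23\arctan\frac32\Bigr)-\frac{2\sqrt2}3\,0.64>0.04.
$$

For $\rho\geq1$, \eqref{eq:rho} gives
$0.78\sqrt2\,\zeta\leq0.4291(\rho+2.16)^{2/3}-0.223$. This is at most
$h(\rho)$ provided that
$$
0.4291\{(\rho+2.16)^{2/3}-\rho^{2/3}\}-0.223\leq\frac{5\sqrt\rho}{4+9\rho}.
$$
Both sides decrease. At $\rho=1,3,10,22$ the left side is less than
$0.273$, $0.167$, $0.06$, $0$. At $\rho=3,10,22$ the right side exceeds
$0.279$, $0.168$, $0.11$. So the inequality holds. Finally, $h$ increases
on $[1,\infty)$, with $h(1)>0.819$, $h(5/4)>0.871$, and $h(3/2)>0.91$. The
negative part of $h-0.64\sqrt2$ therefore has integral less than $0.031$
over $[1,\infty)$, and $H(R)>0$ for $R\geq1$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
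\emph{Existence and regularity.}
By Lemmas~\ref{lem:exist} and~\ref{lem:cont}, $1-m(\alpha+2)$ is the
analytic extension of $\beta$ to $(-2,\infty)$.

\emph{The signs of the derivatives.}
The difference $m-g$ is $O(|w|^{1/2})$ at zero and $O(|w|^{2/3})$ at
infinity. For $n\geq1$ and $w>0$, Cauchy's formula on $\Omega$ and
\eqref{eq:slope} give
$$
|m^{(n)}(w)-g^{(n)}(w)|\leq\frac{n!}\pi\int_0^\infty
\frac{\sqrt2\,\delta\,d\rho}{(w+\rho)^{n+1}}.
$$
Combine this with \eqref{eq:gder} and integrate by parts. By
Lemma~\ref{lem:dens},
$$
(-1)^n\beta^{(n)}(w-2)=(-1)^{n-1}m^{(n)}(w)
\geq\frac{(n+1)!}\pi\int_0^\infty\frac{H(\rho)\,d\rho}{(w+\rho)^{n+2}}>0.
$$

\emph{The left endpoint.}
As $w\to0$, both $m$ and $X$ are $O(\sqrt w)$. By \eqref{eq:lommel}, the
equation $F=0$ reads $m+w=4X\{1+O(X)\}/(m-w+4)$. Hence
$m=\sqrt{2w}+O(w)$, by Lemma~\ref{lem:zero}.
\end{proof}

The rest of the paper proves Proposition~\ref{prop:boundary}.

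\section{Estimates on the segment}\label{sec:seg}

Here $w=(-1+i)\tau^2$ with $0<\tau\leq1$. Note that $|w+1|\geq2^{-1/2}$,
$|w+2|\geq\sqrt2$, and $|w+5|\leq3|w+2|$. Put
\begin{align*}
P(X)={}&w(w+1)(w+3)(w+4)\{(w-1)(w+5)-6X\}\\
&+10(w+1)(w+3)X^2-4X^3,\\
D(X)={}&(1-w)(w+2)+3X,\quad W(X)=(w+3)(w+5)-2X.
\end{align*}
We use four approximating polynomials, whose coefficients are exact:
\begin{align*}
X_a&=\tau\{0.64+1.55i+(-1.35+1.56i)\tau-(0.48+1.37i)\tau^2-0.7\tau^3\},\\
N_a&=\tau\{0.66+1.54i+(1.25-1.62i)\tau+0.49\tau^2-0.7\tau^3\},\\
N_c&=\tau\{0.66+1.54i+(1.67-1.72i)\tau-(0.83+0.72i)\tau^2
+(0.07+0.72i)\tau^3\},\\
C_a&=\tau\{0.11+0.26i+(-0.41+0.41i)\tau-(0.39+0.13i)\tau^2\}.
\end{align*}
With $\Sigma=N_c+2w+4$, their residuals are
\begin{gather*}
R_0=P(X_a)/\tau^2,\quad R_1=\{N_aD(X_a)-2(1-w)X_a\}/\tau,\\
R_2=\{2(w+2)W(X_a)C_a-(w+5)X_a(N_a+2w+2)\}/\tau,\\
R_3=\{(w+1)(N_c-N_a)\Sigma+C_aN_c(2-N_c)\}/\tau,\quad
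R_4=4(w+2)(w+3)-\Sigma^2.
\end{gather*}

\begin{proposition}[Polynomial inequalities]\label{prop:finite}
For $0<\tau\leq1$,
\begin{gather*}
|R_0|+2.2\tau^4\leq2.6,\quad |P'(X_a)|\geq45.8\tau,\quad
|R_2|\leq0.68,\quad |X_a|\leq2.57\tau,\\
|3N_a-2+2w|\leq2.17,\quad |N_a+2w+2|\leq2.62,\quad |\Sigma|\geq3.98,\\
|N_c(2-N_c)|\leq1.12,\quad \tau|w+2||w+3|\leq\sqrt{10}.
\end{gather*}
The disc with centre $D(X_a)$ and radius $0.195\tau$ misses $(-\infty,0]$.
Furthermore, the following upper bounds hold, except in the last column,
which gives lower bounds:
$$
\begin{array}{c|cccc|c}
&|R_1|&|R_3|&|R_4|&|C_a|&|D(X_a)|-0.195\tau\\ \hline
\tau\leq3/4&0.127&0.183&2.4/\tau&0.647\tau&1.78\\
\tau\geq3/4&0.071&0.1&5.53&\tau(\tau-0.1)&4.3
\end{array}
$$
\end{proposition}

This is proved in Section~\ref{sec:alg}.

\subsection{Locating the Bessel zero}

Put $d_k=J_{w+2k+2}(x)/J_{w+2k}(x)$ and $\Xi=1-w^2+2X$. The recurrence,
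taken in steps of two, gives
\begin{equation}\label{eq:d}
d_0=\frac{w\Xi}{X(1-w)},\quad
d_{k-1}=\frac{X(n+1)}{n(n^2-1-2X)-X(n-1)d_k},\quad n=w+2k.
\end{equation}
In particular, $(w+4)d_1=X(w+5)/\widetilde W$, where
$\widetilde W=W(X)-X(w+3)d_2/(w+4)$.

\begin{lemma}\label{lem:X}
On $\cC_1$,
\begin{gather*}
|X-X_a|<0.065\tau,\quad |d_k|\leq0.121\tau\quad(k\geq2),\\
|\widetilde W|\geq10.4,\quad |\widetilde W-W(X_a)|\leq0.13\tau+0.24\tau^2.
\end{gather*}
\end{lemma}

\begin{proof}
Suppose that $|X-X_a|\leq0.065\tau$ at some point. Then $|X|\leq2.64\tau$
and
$$
\re X\leq0.705\tau-1.35\tau^2-0.48\tau^3-0.7\tau^4.
$$
Hence $\re W(X)\geq10.65$, and $\re(n^2-1-2X)\geq26.6$ for $k\geq3$. Since
$d_k\to0$, backward induction in \eqref{eq:d} gives the bound for $d_k$,
$k\geq2$. The bounds for $\widetilde W$ follow, and so does
$|d_1|\leq0.34\tau$.

The numbers $p_n=(x/2)^nJ_{w-1+n}(x)/J_{w-1}(x)$ satisfy $p_0=1$,
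$p_1=w-1$, and $p_{n+1}=(w-1+n)p_n-Xp_{n-1}$. This gives $p_3=-w\Xi$ and
$p_7=(w+2)P(X)$. Since $p_7=X^2d_1d_2p_3$ and $|\Xi|\leq7.52$, we obtain
$|P(X)|\leq2.2\tau^6$. Also $|P''(X_a)|/2\leq61$. If $|X-X_a|=0.065\tau$,
Taylor's formula and Proposition~\ref{prop:finite} would give
$$
2.6\geq45.8(0.065)-61(0.065)^2-4(0.065)^3>2.7.
$$
So equality never occurs. The strict inequality holds for small $\tau$ by
Lemma~\ref{lem:zero}, and therefore on all of $\cC_1$.
\end{proof}

\subsection{The estimate on the circles}

\begin{lemma}\label{lem:seg}
The part of Proposition~\ref{prop:boundary} concerning $\cC_1$ holds, with
a logarithm satisfying $|\im\log f|<2.4$ at $w=-1+i$.
\end{lemma}

\begin{proof}
Put $m_c=w+N_c$. We first compare $m_c$ with $g$. We have
$$
\frac{g}{\tau}=2^{1/3}\gamma i\tau^{1/3}
+\frac5{6\tau+2^{7/4}e^{-3\pi i/8}}.
$$
At $\tau=0,\frac14,\frac12,\frac34,1$ the values of $(g-m_c)/\tau$ are, to
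within $0.001$,
$$
-0.091-0.167i,\quad 0.023-0.036i,\quad -0.032-0.034i,\quad
-0.055+0.036i,\quad 0.011+0.060i.
$$
Its second derivative has modulus at most $8.7$ on $[\frac14,\frac34]$ and
at most $4.7$ on $[\frac34,1]$. On $[0,\frac14]$ the term in $\tau^{1/3}$
differs from its chord by a number in $i[0,0.154]$, and the other terms
have second derivative of modulus at most $11.7$. Linear interpolation
gives
$$
|g-m_c|\leq0.282\tau,\quad 0.14\tau,\quad 0.103\tau
$$
on $[0,\frac14]$, $[\frac14,\frac34]$, and $[\frac34,1]$, respectively.
Direct inspection gives $|m_c|\geq0.99\tau$ and $\im m_c\geq0.82\tau$, with
$\im m_c\geq1.3\tau$ on the first interval. Thus $\delta\leq\frac45|g|$.
On the circle $|m-g|=\delta$ we have $\im m>0$ and $\re m>-1$.

It follows that each factor in the products of \eqref{eq:neumann} has
modulus at most one. From the third term on, the ratio of each term to its
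predecessor is therefore at most $0.121\tau|w+6|/|w+4|\leq\tau/5$ in
modulus. Write $D=D(X)$ and $N=m-w$. Inserting \eqref{eq:d} in the first
three terms gives
\begin{equation}\label{eq:three}
F=U\{N-N_1+CB(m)(1+e)\},\quad |e|\leq\tau/4,
\end{equation}
where
\begin{gather*}
U=\frac{w(w+1)D}{X^2(m+w+2)},\quad N_1=\frac{2X(1-w)}D,\quad
B(m)=\frac{N(2-N)}{N+2w+4},\\
(w+1)C=\frac{X(w+5)(N_1+2w+2)}{2(w+2)\widetilde W}.
\end{gather*}
Here we used $(w+2)\Xi-X(1-w)=(w+1)D$ and $N_1+2w+2=2(w+2)\Xi/D$.

The errors in $N_1$ and $C$ are given by
\begin{align*}
D(N_a-N_1)={}&\tau R_1+(X-X_a)(3N_a-2+2w),\\
2(w+2)\widetilde W\{(w+1)C-C_a\}={}&-\tau R_2+(X-X_a)(w+5)(N_a+2w+2)\\
&+X(w+5)(N_1-N_a)\\
&+2(w+2)\{W(X_a)-\widetilde W\}C_a.
\end{align*}
Also $B'(m_c)=R_4/\Sigma^2$. Proposition~\ref{prop:finite} and
Lemma~\ref{lem:X} now give the following upper bounds, where for the last
row we use $|w+1|\geq\tau^2$:
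$$
\begin{array}{c|cccc}
&|N_1-N_a|&|(w+1)C-C_a|&|C|&|CB'(m_c)|\\ \hline
\tau\leq3/4&0.151\tau&0.11\tau&1.08\tau&0.165\\
\tau\geq3/4&0.05\tau&0.1\tau&1&0.35
\end{array}
$$
Write $|m-m_c|=r\tau$, and note that $r\tau\leq0.78$. We have
$|B(m_c)|\leq0.282$ and
$$
|B(m)-B(m_c)-B'(m_c)(m-m_c)|
=\frac{4|w+2||w+3|r^2\tau^2}{|\Sigma|^2|\Sigma+m-m_c|}\leq\frac{r^2\tau}4.
$$
Hence the braces in \eqref{eq:three} equal $m-m_c+O^*(\tau E)$, where
\begin{align*}
E={}&\frac{|R_3|}{|w+1||\Sigma|}+\frac{|N_1-N_a|}\tau
+0.282\Bigl\{\frac{|(w+1)C-C_a|}{\tau|w+1|}+\frac{|C|}4\Bigr\}\\
&+\Bigl(1+\frac\tau4\Bigr)\Bigl\{|CB'(m_c)|r+\frac{|C|r^2}4\Bigr\}.
\end{align*}
The ranges of $r$ and the resulting bounds are
$$
\begin{array}{c|c|c}
\tau&r&\text{bound for }E\\ \hline
{[0,1/4]}&[0.358,0.922]&0.28+0.18r+0.08r^2\\
{[1/4,3/4]}&[0.5,0.78]&0.32+0.2r+0.25r^2\\
{[3/4,1]}&[0.537,0.743]&0.197+0.44r+0.32r^2
\end{array}
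$$
Each bound is less than $r$ at both ends of its range, and so throughout
by convexity. Therefore
$$
f=U\,\frac{m-m_c}{m-g}\,\{1+O^*(c)\}
$$
with a constant $c<1$.

The numbers $w$, $w+1$, $D$, $X$, and $m+w+2$ avoid $(-\infty,0]$. Their
principal logarithms, together with those of the last two factors, define
$\log f$. As $\tau\to0$, $\log U\to-\log2$, while the last two factors
contribute at most $27^\circ+90^\circ$ to the argument. At $\tau=1$ they
contribute at most $10^\circ+90^\circ$, and $|\im\log U|<34^\circ$.
\end{proof}

\section{Estimates on the unbounded arc}\label{sec:arc}

On $\cC_2$ put $\nu=-\alpha$, $s=1/\zeta\leq1.5786$, and $y=-ix$. Let
$\Lambda=\log(x/\alpha)$ be the branch tending to zero at infinity, and put
$\lambda=-\im\Lambda$ and $\ell=\sin\lambda$. Then $y=i\nu e^\Lambda$,
$|\nu|^2=b^{-3}|Z|^3\geq10$, $|\arg\nu|\leq\pi/4$, and $\im w\geq1$. For real
$t$, write
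\begin{gather*}
\omega=\Lambda+t=\sigma-i\lambda,\quad
V(t)=\nu^2+y^2e^{2t}=\nu^2(1-e^{2\omega}),\quad \kappa=V(0)^{1/2}.
\end{gather*}
The functions $I_\nu(ye^t)$ and $K_\nu(ye^t)$ solve $u''=Vu$. The arc has
been chosen so that $\re V>0$.

\subsection{Locating the Bessel zero}

Put
$$
\varphi(v)=\frac{e^{2v}-1}{2v},\quad
\Psi=\frac32\int_0^1\sqrt u\,\varphi(\Lambda u)^{1/2}\,du,\quad
\xi=\frac\alpha3(2\Lambda)^{3/2}\Psi,
$$
and
$$
m_*=L_0Z+\frac{L_0+3}5-\frac{is}8
=0.5962\ldots+i\Bigl(L_0\zeta-\frac s8\Bigr).
$$

\begin{lemma}\label{lem:LG}
On $\cC_2$,
\begin{equation}\label{eq:H}
|i\zeta\Lambda-1|\leq0.075,
\end{equation}
and $\lambda\geq0.975s$. Moreover,
\begin{equation}\label{eq:I}
I_\nu(y)=(2\pi\kappa)^{-1/2}e^{i\pi\nu/2+i\pi/4+\varepsilon_+},
\quad |\varepsilon_+|\leq0.078,
\end{equation}
and $e^{-i\pi/4}\sqrt{\pi/2}\,\kappa^{3/2}/\nu=e^L$ with
\begin{equation}\label{eq:L}
|L-m_*\Lambda|\leq0.011+0.018s^2+0.0144s^3.
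\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{eq:H} at some point. Then $|\Lambda|<1.698$,
$|\re\Lambda|<0.12$, $0.925s\leq\lambda\leq1.075s$, and
$\zeta\ell\geq0.628$.

\emph{The potential.}
We have
\begin{equation}\label{eq:ReV}
\re V=|\nu|^2\sin3\chi+e^{2\sigma}|\nu|^2\sin(2\lambda-3\chi).
\end{equation}
The first term is $b^{-3}(3z_0\zeta^2-z_0^3)\geq20.63\zeta^2-0.282$. The
angle $2\lambda-3\chi$ lies between $1.24s$ and $2.15s-3\arctan(z_0s)<\pi$,
and $|\nu|^2s^2=b^{-3}(1+z_0^2s^2)^{3/2}/s$ decreases with $s$. Evaluating
the sine at these two angles gives
\begin{equation}\label{eq:B}
|\nu|^2\sin(2\lambda-3\chi)\geq
\begin{cases}15.5\zeta^2,&\zeta\geq\zeta_0,\\
19.6\zeta^2,&\zeta\geq0.68.\end{cases}
\end{equation}
Hence $\re V>0$ and $|\arg y|<\pi/4$.

\emph{The Liouville--Green approximation.}
Let $\eta=\sqrt V+\nu\log\{ye^t/(\nu+\sqrt V)\}$, so that $\eta'=\sqrt V$
and $\eta(0)=i\pi\nu/2-i\xi$. Write
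$$
I_\nu(ye^t)=\frac{e^{\eta-J}(1+\varepsilon_1)}{\sqrt{2\pi}\,V^{1/4}},\quad
K_\nu(ye^t)=\sqrt{\frac\pi2}\,\frac{e^{-\eta}(1+\varepsilon_2)}{V^{1/4}},
$$
where $J$ is the remainder in Stirling's formula for $\log\Gamma(\nu)$.
Binet's integral gives $|J|\leq1/(12|\nu|)$. The errors $\varepsilon_1$ and
$\varepsilon_2$ vanish at $-\infty$ and $+\infty$, respectively. They
satisfy the Volterra equations of \cite[Chapter~6]{Olver}, whose kernel is
$\frac12(1-e^{-2z})$ with $z$ an increment of $\eta$. Since
$|\arg z|\leq\pi/4$, this kernel has modulus at most $0.545$. So at $t=0$,
$$
|\varepsilon_j|\leq e^{0.545\mathcal V_j}-1,\quad
\mathcal V_1+\mathcal V_2=\int_{-\infty}^\infty|V^{-1/4}(V^{-1/4})''|\,dt.
$$
Now $|V|=2|\nu|^2e^\sigma|\sinh\omega|$ and
$|\sinh\omega|^2=\sinh^2\sigma+\ell^2$. Symmetrizing in $\sigma$ and putting
$u=\sinh\sigma$,
\begin{align*}
\mathcal V_1+\mathcal V_2
&\leq\frac1{2^{9/2}|\nu|}\int_{-\infty}^\infty
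\frac{4e^{-\sigma/2}+e^{3\sigma/2}}{|\sinh\omega|^{5/2}}\,d\sigma\\
&\leq\frac1{2^{9/2}|\nu|}\int_{-\infty}^\infty
\frac{3+2(1+u^2)^{1/4}}{(u^2+\ell^2)^{5/4}}\,du
\leq\frac{0.596}{|\nu|\ell^{3/2}}<0.206.
\end{align*}
It follows that both numbers
$$
\varepsilon_\pm=\tfrac12\bigl\{\log(1-e^{2\pi iw})+\log(1+\varepsilon_2)
\pm(\log(1+\varepsilon_1)-J)\bigr\}
$$
have modulus at most $0.078$. By \cite[(10.27.2)]{DLMF}, the equation
$J_\alpha(x)=0$ means that $\pi I_\nu(y)=2\sin(\pi w)K_\nu(y)$. This gives
$\xi\equiv\xi_0+i\varepsilon_-\pmod\pi$.

\emph{Expansion of the phase.}
For $|v|\leq1.7$, squaring shows that
$$
(\sinh v/v)^{1/2}=1+v^2/12+O^*(0.0014|v|^4).
$$
Hence
$$
\Psi=\sum_{n\geq0}\frac{3+n(n-1)}{2n+3}\,\frac{(\Lambda/2)^n}{n!}
+O^*(0.00041|\Lambda|^4).
$$
Multiplication by the binomial series gives
$$
\widetilde\Psi:=(1-\Lambda/5)^{3/2}\Psi
=1+\frac{\Lambda^2}{70}-\frac{\Lambda^3}{1050}+O^*(0.0023|\Lambda|^4).
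$$
By definition, $\xi/\xi_0=\widetilde\Psi\{Z\Lambda/(1-\Lambda/5)\}^{3/2}$,
which is within $1/4$ of $1$. So $\xi=\xi_0+i\varepsilon_-$, and
\eqref{eq:I} follows. Moreover,
$$
Z\Lambda=(1-\Lambda/5)e^{-2\epsilon/3},\quad
\epsilon:=\log\frac{\xi_0\widetilde\Psi}\xi
=\frac{\Lambda^2}{70}+O^*(0.0143+0.0053|\Lambda|^3).
$$
Since $|1-\Lambda/5|\leq1.08$, we obtain
$$
i\zeta\Lambda=1-\frac{\Lambda^2}{105}
+O^*(0.0104+0.0023|\Lambda|+0.0062|\Lambda|^3).
$$
This gives $|i\zeta\Lambda-1|<0.073$, a strict improvement of \eqref{eq:H}.
By \eqref{eq:airy}, $i\zeta\Lambda\to1.001\ldots$ at infinity. So
\eqref{eq:H} holds on all of $\cC_2$, by continuity. Taking real parts and
using $\re(-\Lambda^2)\geq0.85s^2$ gives $\lambda\geq0.975s$.

\emph{The logarithm $L$.}
Since $\kappa^2=-2\nu^2\Lambda\varphi(\Lambda)$, we may take
\begin{align*}
L&=L_0-\frac\epsilon2+\frac34\log\{\varphi(\Lambda)(1-\Lambda/5)\}\\
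&=L_0-\frac\epsilon2+\frac{3\Lambda}5+\frac{11\Lambda^2}{100}
-\frac{\Lambda^3}{500}-\frac{67\Lambda^4}{15000}+O^*(0.0019|\Lambda|^3).
\end{align*}
Write
$1=Z\Lambda+\Lambda/5+(1-\Lambda/5)(1-e^{-2\epsilon/3})$ in the term $L_0$.
Then
\begin{align*}
L-m_*\Lambda={}&\epsilon\Bigl\{\frac{2L_0}3\Bigl(1-\frac\Lambda5\Bigr)
-\frac12\Bigr\}-\frac{3\Lambda^2}{200}-\frac{\Lambda^3}{500}
-\frac{67\Lambda^4}{15000}\\
&+\frac\Lambda8(\Lambda+is)+O^*(0.4|\epsilon|^2+0.0019|\Lambda|^3).
\end{align*}
The expression in braces has modulus at most $0.72$. Substitute for
$\epsilon$. As $\Lambda^2=-s^2\{1+O^*(0.156)\}$, the terms in $\Lambda^2$
and $\Lambda^4$ together are $O^*(0.0067|\Lambda|^2)$, and those in
$\Lambda^3$ are $O^*(0.0052|\Lambda|^3)$. With $|\Lambda|\leq1.075s$ and
$|\Lambda+is|\leq0.075s$, this proves \eqref{eq:L}.
\end{proof}

\subsection{The distance from $m_*$ to the comparison function}

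We split $\cC_2$ into three zones and attach constants to each:
\begin{equation}\label{eq:zones}
\begin{array}{c|c|ccc}
\zeta&r&Q&K&d\\ \hline
{[\zeta_0,0.68]}&[0.83,1.13]&6.63&15.5&5.45\\
{[0.68,1]}&[0.65,1.09]&5.85&17.1&4.79\\
{[1,\infty)}&[0.62,0.94]&5.85&18.5&3.94
\end{array}
\end{equation}

\begin{lemma}\label{lem:offset}
If $|m-g|=\delta$ and $|m-m_*|=r\zeta$, then $r$ lies in the range given in
\eqref{eq:zones}. Also $|g-m_*|\leq\delta/5$ and $\delta\leq\frac45|g|$.
\end{lemma}

\begin{proof}
We have $m_*-g=(L_0+3)/5+A-k-is/8$, where
$A=\gamma(\alpha^{2/3}-w^{2/3})$. The derivatives of $A$ and $k$ are
$$
A'=\frac{4\gamma}9\int_0^1(w-2u)^{-4/3}\,du,\quad
k'=\frac{10}{\sqrt w\,(4+6\sqrt w)^2}.
$$
On $\cC_2$, $\arg(w-2u)\in[135^\circ,162^\circ]$ and
$\arg(4+6\sqrt w)\in[44^\circ,72^\circ]$. By \eqref{eq:slope}, $A'dw$ and
$k'dw$ lie in the fourth quadrant. So the real parts of $A$ and $k$ increase
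and their imaginary parts decrease. To within $2\cdot10^{-4}$,
$$
\begin{array}{c|c|c}
\zeta&A&k\\ \hline
\zeta_0&-0.3292+0.3980i&0.5806+0.2476i\\
0.68&-0.3152+0.3777i&0.6077+0.2400i\\
0.8&-0.2875+0.3374i&0.6553+0.2189i\\
1&-0.2556+0.2923i&0.6995+0.1893i\\
2&-0.1814+0.1956i&0.7685+0.1167i\\
\infty&0&0.8333
\end{array}
$$
On the five intervals, bounding each monotone term at an endpoint gives
$$
|m_*-g|\leq0.075,\quad0.099,\quad0.104,\quad0.156,\quad0.252.
$$
The assertions follow from these bounds and $|m_*|\geq1.6\zeta$.
\end{proof}

\subsection{The Green function}

For $m$ as in Lemma~\ref{lem:offset}, put $\mu=m-1$ and
$$
G(t)=K_\nu(ye^t)\int_{-\infty}^tI_\nu(ye^u)e^{mu}\,du
+I_\nu(ye^t)\int_t^\infty K_\nu(ye^u)e^{mu}\,du.
$$
By \eqref{eq:rho}, $|\re m|<\re\nu$. Hence $VG-G''=e^{mt}$, with
$G=O(e^{t\re m})$ at $-\infty$ and $G=O(e^{t(\re m-2)})$ at $+\infty$.

\begin{lemma}\label{lem:green}
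With the constants in \eqref{eq:zones},
$|\kappa^2G(0)-1|\leq0.655(Q+3r^2)/K$.
\end{lemma}

\begin{proof}
Direct differentiation gives
$$
\Bigl(V-\frac{d^2}{dt^2}\Bigr)\Bigl(G-\frac{e^{mt}}V\Bigr)
=\frac{e^{mt}\mathcal N}V,\quad
\mathcal N=(\mu-\coth\omega)^2+\frac1{\sinh^2\omega}.
$$
The function $\psi=e^{-t\re\mu}(G-e^{mt}/V)$ vanishes at $\pm\infty$. At a
maximum of $|\psi|$ we have $\re(\bar\psi\psi')=0$ and
$\re(\bar\psi\psi'')\leq0$, so that
$$
\{\re V-(\re\mu)^2\}|\psi|\leq e^t|\mathcal N|/|V|.
$$
Since $|\re\mu|\leq0.404+r\zeta$, \eqref{eq:ReV} and \eqref{eq:B} show that
the braces are at least $K\zeta^2(1+e^{2\sigma})$. Put $q=\tanh\sigma$. Using
$|\sinh\omega|\geq\ell\cosh\sigma$ and $|\sinh\Lambda|\leq1.0072\ell$, we get
\begin{equation}\label{eq:sup}
|\kappa^2G(0)-1|\leq\frac{1.0072}{2K\zeta^2}
\sup_{|q|<1}\,(1-q)\sqrt{1-q^2}\,|\mathcal N|.
\end{equation}

Write $m_*-1=-\mu_1+i\mu_2$, so that $\mu_1=0.4037\ldots$, and put
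$n^2=\ell^2+q^2\cos^2\lambda$. Insert
$|\mu-\coth\omega|^2\leq\frac32|m_*-1-\coth\omega|^2+3r^2\zeta^2$ and
expand. This gives
$$
|\mathcal N|\leq\frac{P_0+P_1q+P_2q^2}{n^2}+3r^2\zeta^2,
$$
where
$$
P_0=1+\tfrac32\ell^2\{\mu_1^2+(\mu_2-\cot\lambda)^2\},\quad
P_1=3\mu_1,\quad P_2-P_1=\tfrac32|m_*|^2-P_0.
$$
Since $n^2\geq\max\{\ell^2,q^2\}$, for $q\leq0$ the fraction is at most
\begin{equation}\label{eq:max}
\max\{P_0/\ell^2,\ P_0\cot^2\lambda+\tfrac32|m_*|^2\}.
\end{equation}
For $q\geq0$ it exceeds this by at most $P_1(q+q^2)/\ell^2$.

We claim that \eqref{eq:max} is at most $Q\zeta^2$. Convexity in $s^2$
gives
$$
0<s(\mu_2-\cot\lambda)\leq L_0-s^2/8-s\cot(1.075s)\leq0.7+0.33s^2.
$$
So $s^2P_0/\ell^2\leq(s/\ell)^2+\frac32\{\mu_1^2s^2+(0.7+0.33s^2)^2\}$,
which is less than $6.63$ in the first zone and less than $5.74$ in the
others. Next, $s|m_*|\leq L_0$, $s|\cot\lambda|\leq1/0.975$, and
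$\cos^2\lambda\leq e^{-0.95s^2}$, while
$\mu_1^2s^2+(0.7+0.33s^2)^2\leq0.55e^{0.95s^2}$. Hence $s^2$ times the
second entry of \eqref{eq:max} is at most $1.0521+0.825+3.9721<5.85$. This
proves the claim.

The weight in \eqref{eq:sup} is less than $1.3$ for $q\leq0$, and at most
$1-q$ for $q\geq0$. Also $P_1q(1-q^2)/\ell^2\leq1.2\zeta^2<0.3Q\zeta^2$. So
the supremum is at most $1.3(Q+3r^2)\zeta^2$.
\end{proof}

\subsection{The estimate on the circles}

\begin{lemma}\label{lem:arc}
The part of Proposition~\ref{prop:boundary} concerning $\cC_2$ holds, with
a logarithm satisfying $|\im\log f|<3.6$ at $w=-1+i$.
\end{lemma}

\begin{proof}
For $\re m>\re\nu$, variation of constants and \cite[(10.43.19)]{DLMF}
identify the series \eqref{eq:lommel} as
$$
M(m)=-G(0)+2^{m-2}y^{-m}\,\Gamma\Bigl(\frac{m-\nu}2\Bigr)
\Gamma\Bigl(\frac{m+\nu}2\Bigr)I_\nu(y).
$$
The identity persists for $\re m>-\re\nu$ by continuation. Malmst\'en's
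integral for $\log\Gamma$ gives
$$
\frac{\Gamma((\nu+m)/2)}{\Gamma(1+(\nu-m)/2)}
=\Bigl(\frac\nu2\Bigr)^\mu e^E,\quad
E=\int_0^\infty e^{-\nu t}\Bigl(\mu-\frac{\sinh\mu t}{\sinh t}\Bigr)
\frac{dt}t.
$$
Use the reflection formula for $\Gamma((m-\nu)/2)$, and then \eqref{eq:I}.
The result is
\begin{equation}\label{eq:Fv}
F=-(m+\alpha)(m+w)G(0)(1-e^{-v}),\quad v=\Lambda(m-m_*)+\Theta,
\end{equation}
where
$$
\Theta=\log(\kappa^2G(0))-E+\log(1-e^{i\pi(m+w)})-\varepsilon_+
+(m_*\Lambda-L).
$$

To bound $E$, put $p=\max\{|\re\mu|-1,0\}$. Then
$|\sinh\mu u|\leq|\mu|e^{pu}\sinh u$ for $u\geq0$, and
$$
\sinh\mu t-\mu\sinh t=(\mu^2-1)\int_0^t\sinh(t-u)\sinh\mu u\,du.
$$
Since $\int_0^t\sinh(t-u)\sinh u\,du\leq t^2\sinh t/6$, we obtain
$$
|E|\leq\frac{|\mu||\mu^2-1|}{6(\re\nu-p)^2}.
$$
Here $|\mu|\leq(1.63+r)\zeta$, and \eqref{eq:rho} gives
$\re\nu-p\geq d\zeta^{3/2}$ with $d$ as in \eqref{eq:zones}. Also
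$\im(m+w)\geq0.8+(1.627-r)\zeta$. Lemmas~\ref{lem:LG}
and~\ref{lem:green} now give
\begin{align*}
|\Theta|\leq{}&-\log\Bigl\{1-\frac{0.655(Q+3r^2)}K\Bigr\}
+\frac{(1.63+r)\{(1.63+r)^2+s^2\}}{6d^2}\\
&-\log\bigl\{1-e^{-\pi(0.8+(1.627-r)\zeta)}\bigr\}
+0.089+0.018s^2+0.0144s^3.
\end{align*}
In each zone the right side is largest at the smallest $\zeta$, and it is
convex in $r$. At the ends of the ranges of $r$ we find:
$$
\begin{array}{c|cc|cc|cc}
r&0.83&1.13&0.65&1.09&0.62&0.94\\ \hline
\text{bound for }|\Theta|&0.79&0.97&0.63&0.84&0.56&0.70\\
0.975r&0.809&1.101&0.633&1.062&0.604&0.916
\end{array}
$$
Since $|\Lambda(m-m_*)|\geq0.975r$, it follows that
$v=\Lambda(m-m_*)\{1+O^*(c)\}$ with a constant $c<1$. By \eqref{eq:Fv},
$$
f=\frac{(m+\alpha)(m+w)}{2\alpha^2\varphi(\Lambda)}\cdot\kappa^2G(0)\cdot
\frac{1-e^{-v}}v\cdot\frac v{\Lambda(m-m_*)}\cdot\frac{m-m_*}{m-g}.
$$

Let $\vartheta<\pi/2$ be the modulus of the argument of the fourth factor.
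Then $|v|\leq2|\Lambda(m-m_*)|\cos\vartheta\leq2.43\cos\vartheta$. For such
$v$, the third factor is $e^{-v/2}\sinh(v/2)/(v/2)$ and has argument at
most $0.62|v|$ in modulus. These two factors therefore contribute at most
$\vartheta+1.51\cos\vartheta<1.87$ to the argument. The second contributes
at most $0.47$, and the fifth at most $0.21$. All four are bounded above
and away from zero.

In the first factor, $m+\alpha$, $m+w$, and $\alpha$ lie in the upper
half-plane. Their principal logarithms and
$\log\varphi=\Lambda+\log(\sinh\Lambda/\Lambda)$ define its logarithm. This
tends to $-\log2$ at infinity, and its imaginary part is less than $1$ in
modulus at $w=-1+i$. Adding the contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
At $w=-1+i$, the logarithms in Lemmas~\ref{lem:seg} and~\ref{lem:arc}
differ by an integer multiple of $2\pi i$. They agree because
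$2.4+3.6<2\pi$.
\end{proof}

\section{The finite polynomial inequalities}\label{sec:alg}

We prove Proposition~\ref{prop:finite}. After an interval is mapped
affinely onto $[0,1]$, a polynomial $\sum_{j=0}^na_jz^j$ equals
$$
\sum_{j=0}^nb_j\binom njz^j(1-z)^{n-j},\quad
b_j=\sum_{l=0}^ja_l\binom jl\Big/\binom nl.
$$
Its values are thus convex combinations of the $b_j$. All our polynomials
have Gaussian rational coefficients. The following are upper bounds for
$|b_0|,\ldots,|b_n|$.
{\small
$$
\begin{array}{l|c|l}
R_0&[0,1]&.53,\ 1.99,\ 1.85,\ .45,\ 1.92,\ 2.54,\ 1.49,\ .10,\ .99,\ .68,\ .26\\
R_1&[0,\frac34]&.05,\ .07,\ .127,\ .11,\ .07,\ .125,\ .09,\ .04\\
R_1&[\frac34,1]&.04,\ .03,\ .04,\ .06,\ .071,\ .071,\ .05,\ .07\\
R_2&[0,1]&.23,\ .48,\ .56,\ .34,\ .07,\ .27,\ .18,\ .32,\ .68,\ .30\\
R_3&[0,\frac34]&0,\ .09,\ .10,\ .07,\ .05,\ .12,\ .18,\ .183,\ .15,\ .08,\ .05\\
R_3&[\frac34,1]&.05,\ .05,\ .07,\ .08,\ .10,\ .10,\ .10,\ .09,\ .07,\ .03,\ .05\\
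R_4&[0,1]&8,\ 7.51,\ 6.63,\ 5.32,\ 3.59,\ 1.76,\ 1.83,\ 3.73,\ 5.53\\
X_a/\tau&[0,1]&1.68,\ 2.08,\ 2.18,\ 2.57\\
3N_a-2+2w&[0,1]&2,\ 1.90,\ 1.97,\ 2.17,\ 2.08\\
N_a+2w+2&[0,1]&2,\ 2.20,\ 2.36,\ 2.62,\ 2.57\\
C_a/\tau&[0,\frac34]&.29,\ .42,\ .647\\
C_a/\tau&[\frac34,1]&.647,\ .76,\ .88
\end{array}
$$}

For $R_0$, add the coefficients $2.2\binom j4/210$ of $2.2\tau^4$; every sum
is less than $2.6$. For $C_a/\tau$ on $[\frac34,1]$, compare with the
coefficients $0.65$, $0.775$, $0.9$ of $\tau-0.1$. The row for $R_4$ defines
a real polynomial $\widehat R\geq|R_4|$. The coefficients of
$\tau\widehat R$ on $[0,\frac34]$ are at most $2.4$, and those of
$\widehat R$ on $[\frac34,1]$ are at most $5.53$.

For the lower bounds we project onto a fixed direction. The following are
lower bounds for the coefficients.
{\small
$$
\begin{array}{l|c|l}
\re\{(-3-4i)P'(X_a)\}/(5\tau)&[0,1]&
51.3,\ 49.8,\ 46.9,\ 46.3,\ 49.9,\ 54.1,\ 51,\ 45.8\\
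\re\Sigma&[0,\frac34]&4,\ 4.12,\ 4.21,\ 4.19,\ 3.98\\
\re\{(12-5i)\Sigma\}/13&[\frac34,1]&4.14,\ 4.13,\ 4.09,\ 4.05,\ 3.99
\end{array}
$$}

Next,
\begin{align*}
\re D(X_a)&=2+1.92\tau-3.05\tau^2-1.44\tau^3-2.1\tau^4,\\
\im D(X_a)&=\tau(4.65+3.68\tau-4.11\tau^2+2\tau^3).
\end{align*}
The real part is concave and at least $1.88$ on $[0,\frac12]$. The cubic
in the imaginary part increases, and exceeds $5.7$ at $\frac12$ and $5.94$
at $\frac34$. This gives the assertions about $D(X_a)$.

Write $N_c-1=u+iv$. Then $|u|\leq1$, and
$v=\tau(1.54-1.72\tau)-0.72\tau^3(1-\tau)$ satisfies $|v|\leq0.345$. Hence
$$
|N_c(2-N_c)|^2=(1+v^2)^2+u^2(u^2+2v^2-2)\leq1.12^2.
$$
Finally, with $\rho=\tau^2$,
$$
10-\tau^2|w+2|^2|w+3|^2
=(1-\rho)\{10-26\rho+22\rho^2+4\rho^2(1-\rho)(3-\rho)\}\geq0.
$$
This completes the proof of Proposition~\ref{prop:finite}, and with it the
proof of Theorem~\ref{thm:main}.

\end{document}
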